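\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1.2in]{geometry}

\title{Symmetry-preserving Operations and 3-Connectivity:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\maketitle

\section*{Abstract}
Local orientation-preserving symmetry-preserving operations (lopsp-operations) are a common generalisation of Dual, Truncation, Gyro and many other constructions on embedded graphs. Van den Camp determined which of them preserve 3-connectivity for all simple embedded graphs. We give a short proof of this characterisation and of the accompanying results for graphs with a simple dual and for operations with a simple result. The proof cuts the surface open along a suitable spanning tree, which reduces the question to the effect of the operation on a plane Halin graph.

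\section{Introduction}

Many classical polyhedra are obtained from others by making the same local change everywhere. Brinkmann, Goetschalckx and Schein \cite{BGS} brought such constructions into one framework, that of lopsp-operations, and these can be applied to graphs on any orientable surface. Brinkmann and Van den Camp \cite{BV} showed that the operations coming from 3-connected tilings, the $c3$-operations, send polyhedral embeddings to polyhedral embeddings. For other embeddings 3-connectivity can be lost: Bokal, Brinkmann and Zamfirescu \cite{BBZ} found graphs of arbitrarily high connectivity whose duals are simple and have a cut-vertex. Van den Camp \cite{V} showed that a single adjacency in the operation decides whether such a loss is possible. Operations without that adjacency are called edge-preserving.

\begin{theorem*}[Van den Camp]
A $c3$-operation $O$ is edge-preserving if and only if $O(G)$ is 3-connected for every simple 3-connected embedded graph $G$.
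\end{theorem*}

The proof in \cite{V} traces the vertices and edges of $G$ inside $O(G)$ and bounds how many of them two vertices can break. A separate argument excludes cuts that split off a local piece. It constructs cut-paths of two special forms and compares each of the resulting configurations with the cube. The four theorems of that article rest on sixteen lemmas, some of which use results of \cite{BV}. We know of no other proof.

Here all four theorems are derived from two lemmas. Given a 2-cut of $O(G)$, we use the 3-connectivity of $G$ to find a spanning tree such that the surface can be cut across all other edges without disturbing the separation. What remains is a disc, and this disc is part of $O(K)$ for a Halin graph $K$. The separation is then shown to be impossible in the polyhedron $O(K)$. Local and global cuts are treated together, and no special cut-paths or lists of configurations are needed.

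Several ingredients come from earlier work. The idea of reproducing a cut in the image of a polyhedron is used in \cite{V}, as are Lemma~\ref{lem:corners}(a), the count of the vertices of $O(G)$, and the example of genus one in Theorem~\ref{thm:break}. Lifting a 2-cycle of an operation to a 4-cycle, as in Lemma~\ref{lem:corners}, appears in \cite{V,VM}. The relation between small cuts and short cycles in a barycentric subdivision is standard, see \cite{BV}. Describing operations by branched coverings is familiar from the theory of Belyi functions \cite{MZ}. No result about lopsp-operations is assumed. Besides elementary graph theory and topology, we use one textbook fact about the sphere, stated in the proof of Lemma~\ref{lem:tiles}.

Section~\ref{sec:def} recalls the definitions, Section~\ref{sec:prep} contains the two lemmas, and Section~\ref{sec:main} proves the theorems, numbered as in \cite{V}.

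\section{Definitions}\label{sec:def}

\subsection*{Embedded graphs}

An \emph{embedded graph} is a finite connected multigraph with at least one edge, drawn on a closed oriented surface so that all faces are open discs. It is determined by the cyclic order of the edges around each vertex. A \emph{cut} is a set of vertices whose deletion disconnects the graph. A graph is \emph{3-connected} if it has at least four vertices and every cut has at least three. A simple 3-connected graph remains connected after deleting two vertices, two edges, or one of each. A \emph{polyhedron} is a simple 3-connected graph embedded in the sphere. We write $G^*$ for the dual of $G$ and $e^*$ for the edge dual to $e$.

The \emph{barycentric subdivision} $B_G$ has the vertices of $G$ as its \emph{0-vertices}, a \emph{1-vertex} in the middle of each edge, and a \emph{2-vertex} inside each face. A 2-vertex is joined to every occurrence of a 0- or 1-vertex on the boundary walk of its face. The faces of $B_G$ are triangles, called \emph{chambers}, and each 1-vertex lies in four of them. Deleting the edges between 1- and 2-vertices merges the chambers in pairs into \emph{double chambers}. Vertices, edges and faces of $G$ have the same names as the corresponding vertices of $B_G$.

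\subsection*{lopsp-operations}

The following definitions are those of \cite{V}.

\begin{definition}
A \emph{lopsp-operation} is a 2-connected triangulation $O$ of the sphere, multiple edges allowed, with three distinguished vertices $v_0,v_1,v_2$ and a \emph{type} $t(v)\in\{0,1,2\}$ for each vertex, such that adjacent vertices have different types. Neither $v_0$ nor $v_2$ has type 1. A vertex of type 1 has degree 2 if it is $v_1$, and degree 4 otherwise. Vertices of type $i$ are again called $i$-vertices, and faces are called chambers.
\end{definition}

To apply $O$ to an embedded graph $G$, cut the sphere open along a path $P$ of $O$ that runs from $v_1$ through $v_0$ to $v_2$. Glue a copy of the resulting disc into each double chamber of $G$, respecting orientations, with the copies of $v_i$ at the $i$-vertices of $B_G$. This produces the barycentric subdivision $B_{O(G)}$ of an embedded graph $O(G)$ on the same surface.

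Sending each copy back to $O$ defines a map $\pi\colon B_{O(G)}\to O$ that preserves types. The preimages of $v_i$ are the \emph{$i$-points}. Thus the 0-, 1- and 2-\emph{points} are the vertices, edges and faces of $G$, while the 0-, 1- and 2-\emph{vertices} of $B_{O(G)}$ are those of $O(G)$. As a map of surfaces, $\pi$ is a covering branched only over $v_0,v_1,v_2$, with local degree two at every 1-point.

\begin{definition}
A \emph{polyhedral embedding} is a simple 3-connected embedded graph whose faces are bounded by cycles, any two of which are disjoint or meet in one vertex or one edge. On the sphere these are the polyhedra. A \emph{$c3$-operation} is a lopsp-operation that sends polyhedral embeddings to polyhedral embeddings.
\end{definition}

\begin{definition}
A lopsp-operation is \emph{edge-breaking} if $t(v_2)=0$ and $v_2$ is adjacent to $v_1$. Its \emph{type} is then $t(v_1)\in\{1,2\}$. All other lopsp-operations are \emph{edge-preserving}.
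\end{definition}

For example, \emph{Dual} is the operation with two chambers in which $v_0,v_1,v_2$ have types $2,1,0$. It is edge-breaking of type 1.

\section{Preparatory results}\label{sec:prep}

\subsection*{Tiles}

We first rebuild $O(G)$ from pieces that are grouped around the vertices of $G$. As $O$ is 2-connected, it has a path $Q$ from $v_0$ through $v_2$ to $v_1$. Let $Q_0$ and $Q_1$ be its subpaths from $v_2$ to $v_0$ and to $v_1$.

\begin{lemma}\label{lem:tiles}
For any such $Q$, an isotopy that fixes the vertices of $B_G$ redraws $B_G$ so that, for $i=0,1$, its edges between 2-vertices and $i$-vertices are the lifts of $Q_i$ under $\pi$.
\end{lemma}
\begin{proof}
Complete $P$ and $Q$ by one arc each to simple closed curves $J$ and $J'$. By the construction of $O(G)$ we may take $B_G=\pi^{-1}(J)$. The Schoenflies theorem gives an orientation-preserving homeomorphism of the sphere that fixes $v_0,v_1,v_2$ and maps $J$ to $J'$. Every orientation-preserving homeomorphism of the sphere that fixes three points is isotopic to the identity by an isotopy fixing those points \cite[Proposition~2.3]{FM}. Since $\pi$ is a covering away from these three points, the isotopy lifts, and the lift moves $\pi^{-1}(J)$ to $\pi^{-1}(J')$.
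\end{proof}

From now on we use this drawing, so $G^*=\pi^{-1}(Q_1)$. The graph $\pi^{-1}(Q)$ divides $B_{O(G)}$ into copies of $O$ cut open along $Q$. We call these \emph{tiles}, and a tile includes its boundary. There is one tile $(u,e)$ for each edge $e$ of $G$ and each end $u$ of $e$, see Figure~\ref{fig:tile}. It is a triangle with apex $u$ and \emph{base} $e^*$. It shares its base with the tile at the other end of $e$, and its other sides with the previous and the next tile around $u$. The tiles with apex $u$ form the \emph{cell} of $u$, which is a closed face of $G^*$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,dot/.style={circle,fill,inner sep=1.3pt}]
\fill[gray!20] (-2.4,0)--(0,1.2)--(0,-1.2)--cycle;
\draw (-2.4,0)--(0,1.2)--(2.4,0)--(0,-1.2)--cycle;
\draw[ultra thick] (0,1.2)--(0,-1.2);
\draw[dashed] (-2.4,0)--(2.4,0);
\node[dot,label=left:$u$] at (-2.4,0) {};
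\node[dot,label=right:$w$] at (2.4,0) {};
\node[dot,label=above:$f$] at (0,1.2) {};
\node[dot,label=below:$g$] at (0,-1.2) {};
\node[dot,label=above right:$e$] at (0,0) {};
\end{tikzpicture}
\caption{An edge $e=uw$ of $G$ (dashed) between faces $f$ and $g$, which may be equal. The tile $(u,e)$ is shaded and its base $e^*$ is drawn thick.}
\label{fig:tile}
\end{figure}

Let $z$ be a vertex of $B_{O(G)}$ that is not a 2-point. Either $z$ lies on exactly one dual edge $e^*$, or it lies in the open face of $G^*$ around a vertex $u$. The \emph{place} $p(z)$ is $e$ in the first case and $u$ in the second. Thus
\begin{equation}\label{eq:place}
\text{if $z$ is in the tile $(u,e)$, then $p(z)\in\{u,e\}$.}
\end{equation}

Since $O-v_1$ is connected, any edge between $v_2$ and $v_1$ can serve as $Q_1$. The two lifts of such an edge at a 1-point $e$ then form $e^*$, so they lead to the faces on the two sides of $e$. For edge-breaking operations we always take $Q_1$ to be a single edge.

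\subsection*{Faces with two corners at 2-points}

When $t(v_2)=0$, the 2-points are vertices of $O(G)$. The next lemma shows that they rarely share a face.

\begin{lemma}\label{lem:corners}
Let $O$ be a $c3$-operation other than Dual, with $t(v_2)=0$.
\begin{enumerate}[(a)]
\item The vertices $v_0$ and $v_2$ are not adjacent.
\item Let $G$ be any embedded graph, and suppose that two distinct edges of $B_{O(G)}$ join a 2-vertex $\varphi$ to 2-points $f$ and $g$, where possibly $f=g$. Then $O$ is edge-breaking, and $G$ has an edge $e$ such that $e^*$ has ends $f$ and $g$ and the 1-point $e$ is either $\varphi$ or a 1-vertex adjacent to $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a closed walk of length two in $O$ from $v_2$ to a 2-vertex and back, and a component $\Delta$ of its complement in the sphere with $v_0\notin\Delta$. We claim that the open disc $\Delta$ consists of two chambers, and that $v_1$ is a 1-vertex inside it.

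Apply $O$ to the tetrahedron $K_4$ and let $D$ be a component of $\pi^{-1}(\Delta)$. It covers $\Delta$ exactly $k$ times, where $k=2$ if $v_1\in\Delta$ and $k=1$ otherwise. Its boundary contains no 1-vertex and at most $k$ vertices of $O(K_4)$. At least two of the four 2-points lie outside the closure of $D$. As $O(K_4)$ is 3-connected, $D$ therefore contains no 0-vertex. The 1-vertex of any chamber in $D$ is thus an edge of $O(K_4)$ with both ends on the boundary of $D$. As $O(K_4)$ is simple, $k=2$ and there is only one such edge. So $D$ consists of the four chambers at one 1-vertex, which by uniqueness is the branch point. The claim follows.

(a) If an edge joins $v_0$ and $v_2$, apply the claim to its complement. It shows that $O$ has only two chambers, so $O$ is Dual.

(b) By (a) we have $\pi(\varphi)\neq v_0$. If the two edges have the same image, then $\pi$ is branched at $\varphi$. Hence $\varphi$ is a 1-point $e$, and the two edges are the lifts at $e$ of an edge $v_1v_2$. If their images differ, these form a 2-cycle, and we apply the claim to the side not containing $v_0$. Now $\pi$ is unbranched at $\varphi$, so the two chambers of $\Delta$ lift to adjacent chambers $\varphi ef$ and $\varphi eg$, where $e$ is a 1-point of type 1. Again $ef$ and $eg$ are the lifts at $e$ of an edge $v_1v_2$. In both cases $O$ is edge-breaking and $e^*$ has ends $f$ and $g$.
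\end{proof}

\section{Main theorems}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $O$ be a $c3$-operation other than Dual and let $G$ be a simple 3-connected embedded graph. Suppose that $O$ is edge-preserving or that $G^*$ is simple. Then $O(G)$ is 3-connected.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:corners}(a), the 0-vertex of a chamber at $v_0$ is not $v_2$. It has $|V(G)|$, $|E(G)|$ or $2|E(G)|$ preimages, so $O(G)$ has at least four vertices. By Lemma~\ref{lem:corners}(b) and the hypothesis,
\begin{equation}\label{eq:once}
\text{no 2-vertex of $B_{O(G)}$ is joined twice to the same 2-point.}
\end{equation}

Suppose that $X$ is a cut of $O(G)$ with $|X|\leq 2$. Colour the components of $O(G)-X$ red and blue, using both colours. Give each edge of $O(G)$ the colour of its ends outside $X$, or any colour if it has no such end. Give each chamber of $B_{O(G)}$ the colour of its 1-vertex. An edge of $B_{O(G)}$ between a red and a blue chamber is a \emph{border edge}. Border edges exist, each joins a vertex of $X$ to a 2-vertex, and every vertex is on an even number of them.

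\medskip\noindent
\textbf{Step 1: some vertex of $X$ is not a 2-point.}
Assume otherwise. By parity and \eqref{eq:once}, $X$ consists of two 2-points $f$ and $g$, and each 2-vertex $\varphi$ on a border edge is on exactly two, namely $\varphi f$ and $\varphi g$. By Lemma~\ref{lem:corners}(b), $O$ is edge-breaking. So $G^*$ is simple, and the lemma gives the same edge $e$ for every such $\varphi$. By parity at $f$ there are at least two such $\varphi$. Hence $e$ is a 1-vertex, that is, an edge of $O(G)$ with ends $f$ and $g$, and the border edges are just the four edges surrounding its chambers. Recolouring $e$ leaves no border edge although both colours still occur, a contradiction.

\medskip\noindent
\textbf{Step 2: locating the border in $G$.}
Call the vertices and edges of $G$ its \emph{elements}. The \emph{star} of a vertex consists of that vertex and its edges, and the star of an edge consists of that edge and its ends. We choose a set $S$ of elements such that
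\begin{enumerate}[(i)]
\item $S$ contains the place of each vertex of $X$ that is not a 2-point, and the place of some end of each border edge;
\item each element outside $S$ is incident with at most one element of $S$;
\item $G-S$ is connected, and the edges in $S$ form a forest.
\end{enumerate}
As $G$ is simple and 3-connected, every star satisfies (ii) and (iii).

If $X$ contains no 2-point, then $p(X)$ satisfies (i) and (iii). Take $S=p(X)$, unless some element is incident with two members of $p(X)$, in which case take the star of that element.

Otherwise $X=\{f,y\}$, where $f$ is a 2-point and $y$ is not. By parity and \eqref{eq:once}, the 2-vertex $\varphi$ of any border edge is adjacent to $y$, so $\varphi$ and $y$ share a tile. As $t(v_2)=0$, $\varphi$ is not a 2-point. By \eqref{eq:place}, its place is in the star of $p(y)$, and we take this star as $S$.

\medskip\noindent
\textbf{Step 3: we may assume that for each edge $e\notin S$, all chambers with a side on $e^*$ are blue.}
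Call a tile $(u,e)$ \emph{free} if $u,e\notin S$. By (i) and \eqref{eq:place}, a free tile contains no border edge, not even on its boundary. So all chambers that have a side in this tile have the same colour. By (ii), at most one tile around a vertex $u\notin S$ is not free. The free tiles around $u$ are therefore consecutive and have a common colour. Both tiles of an edge of $G-S$ are free, so this colour is the same at its two ends. As $G-S$ is connected, all free tiles have one colour, say blue. By (ii), every edge $e\notin S$ has an end outside $S$, so $e^*$ is the base of a free tile.

\medskip\noindent
\textbf{Step 4: moving the cut to the sphere.}
By (iii), $G$ has a spanning tree $T$ containing all edges in $S$. Replace each edge $uw$ outside $T$ by two pendant edges, one at $u$ and one at $w$, in the same positions in the cyclic orders. The result is a plane tree in which the vertices of $G$ have kept their degrees, which are at least three. Join its leaves by a cycle in their cyclic order to obtain a plane graph $K$, a \emph{Halin graph} \cite{H}.

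The graph $K$ is a polyhedron. Indeed, deleting two leaves keeps the tree connected. After deleting any other two vertices the rest of the cycle is connected, and each remaining vertex of $G$ keeps one of three independent tree paths to the cycle.

Each tile of $B_{O(G)}$ has a corresponding tile in $B_{O(K)}$ with the same apex. Let $U$ be the union of these. Its tiles are glued along their sides just as in $B_{O(G)}$, except that the bases $e^*$ with $e\notin T$ are left unglued and form the boundary of $U$. There are no further identifications, because the tiles of $U$ around any 2-point are consecutive. Regluing thus defines a map from $U$ onto $B_{O(G)}$, and we call the preimages of a vertex its \emph{copies}. Let $X'$ be the set of copies of vertices of $X$. By (i) and the choice of $T$, a vertex of $X$ that is not a 2-point has only one copy.

Colour the chambers in $U$ like their images, and all other chambers of $B_{O(K)}$ blue. By Step 3 the colour does not change across the boundary of $U$. So it changes only across edges from $X'$ to 2-vertices, and it is constant along every path of $O(K)-X'$. Hence $X'$ is a cut of $O(K)$: it separates the copies of red vertices from the copies of blue vertices.

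\medskip\noindent
\textbf{Step 5: the contradiction.}
As $O$ is $c3$, $O(K)$ is a polyhedron. Let $Y\subseteq X'$ be an inclusion-minimal cut of $O(K)$. Then $|Y|\geq3$. So $X=\{f,y\}$ with $f$ a 2-point, and all members of $Y$ but at most one are copies of $f$. Let $f'\in Y$ be such a copy.

The plane graph $O(K)-f'$ is 2-connected, so its face containing $f'$ is bounded by a cycle $C$. By minimality $f'$ has neighbours in two components of $O(K)-Y$. These neighbours lie on $C$, so $C$ contains at least two vertices of $Y$, and hence a copy $f''\neq f'$ of $f$. Like every vertex of $C$, it shares a face of $O(K)$ with $f'$.

By Lemma~\ref{lem:corners}(b) for $K$, the operation $O$ is edge-breaking and an edge of $K^*$ joins $f'$ and $f''$. The 2-point of the face bounded by the added cycle is not in $U$. So this dual edge crosses an edge of the tree, and it is the base of a tile of $U$. Its image is a loop of $G^*$ at $f$, contrary to the hypothesis.
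\end{proof}

For the converse we extend the embedding of the cube in the torus from \cite{V} to a family of prisms.

\begin{theorem}\label{thm:break}
For every $\gamma\geq1$ there is a simple 3-connected embedded graph $G_\gamma$ of genus $\gamma$ such that $O(G_\gamma)$ is not 3-connected for any edge-breaking $c3$-operation $O$.
\end{theorem}
\begin{proof}
Let $n=2\gamma+2$. Let $G_\gamma$ be the prism with vertices $a_i,b_i$ for $i\in\mathbb{Z}_n$, with cyclic orders $(a_{i-1},a_{i+1},b_i)$ at $a_i$ and $(b_{i-1},b_{i+1},a_i)$ at $b_i$. It has four faces: the cycle $\alpha$ on the $a_i$, the cycle $\beta$ on the $b_i$, and two Hamiltonian cycles $f$ and $g$ of the form $a_ib_ib_{i-1}a_{i-1}a_{i-2}b_{i-2}\dots$, one for each parity of $i$. The Euler characteristic is $2n-3n+4=2-2\gamma$.

The four 2-points are vertices of $O(G_\gamma)$. The dual edges $(a_ib_i)^*$ all join $f$ and $g$. Together they separate the cells of the $a_i$ from those of the $b_i$, and so they separate $\alpha$ from $\beta$. Each of them is an edge of $O(G_\gamma)$ if $t(v_1)=1$, and runs through a single face of $O(G_\gamma)$ if $t(v_1)=2$. So every path in $O(G_\gamma)$ from $\alpha$ to $\beta$ contains $f$ or $g$.
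\end{proof}

\begin{theorem}\label{thm:char}
A $c3$-operation $O$ is edge-preserving if and only if $O(G)$ is 3-connected for every simple 3-connected embedded graph $G$.
\end{theorem}
\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:break}, noting that Dual is edge-breaking.
\end{proof}

The remaining theorem of \cite{V} concerns the case where the result is required to be simple. It also follows quickly from the description by tiles.

\begin{theorem}\label{thm:simple}
Let $O$ be an edge-breaking $c3$-operation other than Dual.
\begin{enumerate}[(a)]
\item If $O$ has type 1, $G$ is simple and 3-connected, and $O(G)$ is simple, then $O(G)$ is 3-connected.
\item If $O$ has type 2, then each $O(G_\gamma)$ is simple and not 3-connected.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) As observed in \cite{V}, $G^*$ is a subgraph of $O(G)$. It is therefore simple, and Theorem~\ref{thm:main} applies.

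(b) Only simplicity remains to be shown. The dual edges contain no 1-vertex, and no 0-vertex other than 2-points. In particular each edge of $O(G_\gamma)$ lies in exactly one cell. Every vertex of $G_\gamma$ has degree three and is on three different faces, so its cell is isomorphic to a cell of $B_{O(K_4)}$. As $O(K_4)$ is simple, no cell contains a loop or two parallel edges.

Parallel edges in different cells would join two 2-points. A cell of $B_{O(K_4)}$ would then contain an edge of $O(K_4)$ between the ends of one of its bases $e^*$. The half-turn of $K_4$ about $e$ would carry this edge to a parallel edge in another cell, which is again impossible.
\end{proof}

\section{Conclusion and extensions}

The proofs use the $c3$ property only for $K_4$ and for the graph $K$ of Step 4, and both are Halin graphs. All four theorems therefore hold for any lopsp-operation that is only known to send Halin graphs to polyhedra. The simplicity of $G$ enters in Step 2, where it ensures that stars satisfy (ii) and (iii). This assumption cannot be dropped: \cite{V} gives a loopless 3-connected multigraph on the torus in which an edge-preserving operation creates a 2-cut.

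\end{document}
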